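\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\su}{\mathsf{u}}
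\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tow}{tow}

\begin{document}
\title[Global regularity is undecidable]{Global regularity is undecidable for dyadic models and averaged Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study viscous dyadic models with finitely many modes per shell and a quadratic, scale invariant, energy conserving interaction between neighbouring shells. We prove that in the scaling range of the three dimensional Navier--Stokes equations no algorithm can tell, from the coefficients of the model, whether all smooth initial conditions give global smooth solutions. More precisely, the problem is $\Pi^0_2$--complete. Undecidability holds also for Tao's averaged Navier--Stokes equations on $\R^3$. No external force is used.
\end{abstract}
\maketitle

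%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Dyadic models \cite{FriPav04,KatPav05} retain the scaling and the energy balance of the Navier--Stokes equations; see \cite{CheDaiFri23} for a survey. When the energy is supercritical these two properties do not settle the question of regularity, and one would like to know which features of the non--linearity do. We show that this question has no effective answer.

\subsection{The dyadic problem}

An \emph{interaction} on $\R^d$ is a homogeneous quadratic map $Q=(Q^-,Q^+):\R^d\times\R^d\to\R^d\times\R^d$ with rational coefficients such that
\begin{equation}\label{e:cancel}
  Q^-(X,X')\cdot X+Q^+(X,X')\cdot X'=0 .
\end{equation}
Given $\nu>0$, $\beta>0$ and $\lambda>1$, put $\lambda_n=\lambda^n$. The model defined by $Q$ is
\begin{equation}\label{e:model}
  \dot X_n=-\nu\lambda_n^2X_n+\lambda_{n-1}^\beta Q^+(X_{n-1},X_n)+\lambda_n^\beta Q^-(X_n,X_{n+1}),\qquad n\geq1,
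\end{equation}
with $X_n(t)\in\R^d$ and $X_0=0$. A sequence is \emph{smooth} if it decays faster than every power of $\lambda_n$. The model is \emph{regular} if every smooth initial condition, of any size and sign, has a global smooth solution. For $\beta\leq2$ the usual enstrophy estimate shows that every model is regular. Three dimensional flows correspond to $\beta\leq\frac52$.

The best understood case is $d=1$, $Q=(-XX',X^2)$, $\lambda=2$, with positive data. Cheskidov \cite{Che08} proved blow--up for $\beta>3$. Barbato, Morandin and Romito \cite{BarMorRom11} found an invariant region which gives smoothness in the supercritical range $\beta\in(2,\frac52]$, and Zhang \cite{Zha26} has recently reached $\beta=3$. Other interactions behave differently. Tao \cite{Tao16} designed a model with several modes per shell which blows up at $\beta=\frac52$. Cheskidov, Dai and Palasek \cite{CheDaiPal26} have announced a scalar example, and Palasek \cite{Pal26} obtained blow--up in a forced Obukhov model with super--exponential frequencies.

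So both behaviours occur at the same scaling. To measure how hard it is to tell them apart, consider Turing machines with one distinguished state, started on the blank tape. We say that a machine \emph{signals} at step $t$ if it is then in that state. The set of machines that signal infinitely often is $\Pi^0_2$--complete \cite{Soa87}: every assertion ``for all $i$ there is $j$ such that $P(i,j)$'', with $P$ decidable, can be effectively put in this form.

\begin{alphtheorem}\label{t:dyadic}
Let $\lambda>1$ and $\beta_0\in(2,3]$. There are an integer $d$ and an algorithm which assigns to each Turing machine $m$ an interaction $Q_m$ on $\R^d$ with the following properties, for every $\nu>0$.
\begin{itemize}
\item If $m$ signals infinitely often, the model \eqref{e:model} is regular for all $\beta\in(2,3]$.
\item Otherwise, for every $\beta\in[\beta_0,3]$ there is an initial condition supported on a single shell whose solution blows up in finite time.
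\end{itemize}
For all rational $\lambda>1$ and $\beta\in(2,3]$, the set of interactions whose model is regular is $\Pi^0_2$--complete. In particular, it is undecidable.
\end{alphtheorem}

Completeness says more than undecidability. Neither the regular models nor the singular ones can be enumerated by an algorithm. Hence no kind of finitely checkable certificate, such as a polynomial invariant region or a computer assisted blow--up profile, can cover either class. If ZFC is arithmetically sound, each class contains a model whose regularity is independent of ZFC. There is also a model which is regular if and only if there are infinitely many twin primes. Finally, the a priori bounds of regular models are not dominated by any one computable function (Remark~\ref{r:growth}).

\subsection{The averaged Navier--Stokes problem}

Write the Navier--Stokes equations on $\R^3$ as $\partial_t\su=\Delta\su+B(\su,\su)$. An \emph{averaged Euler operator} $\tilde B$, in the sense of \cite{Tao16}, is obtained by applying rotations, dilations and Fourier multipliers of order zero to the three arguments of $\langle B(\cdot,\cdot),\cdot\rangle$ and taking an average. If $\langle\tilde B(\su,\su),\su\rangle=0$, the equation
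\begin{equation}\label{e:averaged}
  \partial_t\su=\Delta\su+\tilde B(\su,\su)
\end{equation}
has the energy identity and the Sobolev estimates of the Navier--Stokes equations. We call it \emph{regular} if every divergence free Schwartz initial condition has a global mild solution in $H^{10}$.

\begin{alphtheorem}\label{t:averaged}
There are finitely many symmetric averaged Euler operators, each satisfying $\langle\tilde B(\su,\su),\su\rangle=0$, and an algorithm which assigns to each Turing machine $m$ a rational linear combination $\tilde B_m$ of them, such that \eqref{e:averaged} with $\tilde B=\tilde B_m$ is regular if and only if $m$ signals infinitely often.
\end{alphtheorem}

The idea of relating blow--up in fluids to computation is due to Tao \cite{Tao16}. Undecidable particle paths have since been found in steady Euler flows \cite{CarMirPerPre21}, in steady viscous flows on suitable manifolds \cite{DyhGonMirPer25} and in forced viscous flows \cite{Ope26}; all these flows are smooth. For ordinary differential equations, blow--up of a given trajectory is undecidable \cite{GraZhoBue09,Huy24}. The regularity problem is of a different nature, because it concerns \emph{all} data. One cannot prepare the initial state of a computation, and one has to exclude that some large, badly prepared datum produces a singularity. Our interactions are built for the purpose, and the theorems make no claim on the Navier--Stokes equations themselves.

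The proof goes as follows. Energy can leave a shell in significant amounts only if a certain mode $g$ is positive and not too small. Whatever the other modes do, $g$ is controlled by a vector which stays in a convex cone (Lemma~\ref{l:cone}). This cone plays the role that the invariant region has in \cite{BarMorRom11}. It is chosen so that $g$ can be large enough in shell $n$ only if a Diophantine equation has a solution in a range depending on $n$. Conversely, if such solutions exist for all large $n$, an instability of the cascade allows a single initial condition to select one of them in each shell.

Section~\ref{s:cone} contains the construction of $Q_m$ and the cone lemma. Regularity is proved in Section~\ref{s:regular} and blow--up in Section~\ref{s:blowup}. The two theorems are deduced in Section~\ref{s:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The invariant cone lemma}\label{s:cone}

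By rescaling time and amplitudes we take $\nu=1$. From now on $2<\beta\leq3$ and $\kappa_n=\lambda_n^\beta$.

\subsection{A common setting}

To treat both theorems at once we allow a slightly more general dissipation. Let $\cH$ be a real Hilbert space, $\psi\in\cH$ a unit vector and $L\geq1$ a bounded self--adjoint operator. For $\bX_n\in\cH^d$ let $X_n=\langle\bX_n,\psi\rangle\in\R^d$, and consider
\begin{equation}\label{e:general}
\begin{gathered}
  \dot\bX_n=-\lambda_n^2L\bX_n+F_n(X)\psi,\\
  F_n(X)=\kappa_{n-1}Q^+(X_{n-1},X_n)+\kappa_nQ^-(X_n,X_{n+1}).
\end{gathered}
\end{equation}
Here either $n\geq1$ and $X_0=0$, or $n\in\Z$. The model \eqref{e:model} is the case $\cH=\R$, $L=1$. We refer to the terms with the factor $\kappa_n$ as \emph{interaction $n$}.

Let $\|\bX\|_\alpha^2=\sum_n(1+\lambda_n)^{2\alpha}\|\bX_n\|^2$. Since $\beta\leq3$, for $\alpha\geq0$ we have
\begin{equation}\label{e:tame}
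\begin{gathered}
  \|F(X)\|_\alpha\leq C_\alpha\|X\|_3\|X\|_\alpha,\\
  \|F(X)-F(\tilde X)\|_3\leq C(\|X\|_3+\|\tilde X\|_3)\|X-\tilde X\|_3 .
\end{gathered}
\end{equation}
The contraction principle, Gronwall's lemma and \eqref{e:cancel} give the following standard facts.
\begin{itemize}
\item Each datum with finite norm $\|\cdot\|_3$ has a unique maximal solution, continuous in this norm. It depends continuously on the datum and exists as long as this norm stays bounded.
\item The solution is smooth (continuous in every norm $\|\cdot\|_\alpha$) for $t>0$, and up to $t=0$ if the datum is smooth.
\item $\|\bX(t)\|_0^2+2\int_0^t\sum_n\lambda_n^2|X_n|^2\leq\|\bX(0)\|_0^2$.
\end{itemize}

The next lemma lists what we need about the dissipation. For the model \eqref{e:model}, $\cD_n$ is just multiplication by $\lambda_n^2$.

\begin{lemma}\label{l:damping}
Let $\dot\by=-\lambda_n^2L\by+\phi\psi$ and $y=\langle\by,\psi\rangle$, with $\phi$ continuous, scalar or vector valued. Assume $\by(0)=y(0)\psi$ and put $y^*(t)=\max_{[0,t]}|y|$. Then $\dot y+\cD_ny=\phi$, where
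\[
  \cD_ny(t)=c_ny(t)-\int_0^tM_n(t-t')y(t')\,dt',\qquad
  M_n\geq0,\quad\int_0^\infty M_n\leq c_n\leq C\lambda_n^2 .
\]
Moreover:
\begin{enumerate}
\item $\|\by\|\leq Cy^*$, $|\cD_ny|\leq C\lambda_n^2y^*$, and $y\cdot\cD_ny\geq0$ whenever $|y|=y^*$.
\item If $\phi=\phi_1y+\phi_2$ with $\phi_1$ scalar, then
\[
  y^*(t)\leq\Bigl(y^*(t_0)+\int_{t_0}^t|\phi_2|\Bigr)\exp\int_{t_0}^t\max(\phi_1,0).
\]
If in addition $y$ is scalar, $y(0)\geq0$ and $\phi_2\geq0$, then $y\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection on $\psi^\perp$. Put $c_n=\lambda_n^2\langle L\psi,\psi\rangle$, $\chi=\lambda_n^2\Pi L\psi$, and $L_\perp=\lambda_n^2\Pi L\Pi$, so that $L_\perp\geq\lambda_n^2$ on $\psi^\perp$. Then
\[
  \Pi\by(t)=-\int_0^ty(t')e^{-(t-t')L_\perp}\chi\,dt'.
\]
This gives the bound on $\|\by\|$ and the equation for $y$, with $M_n(t)=\langle e^{-tL_\perp}\chi,\chi\rangle\geq0$. Positivity of $L$ on the vector $\psi-L_\perp^{-1}\chi$ gives $\int M_n=\langle L_\perp^{-1}\chi,\chi\rangle\leq c_n$, and (1) follows. The bound in (2) follows from (1), since $y^*$ increases only when $|y|=y^*$. Positivity follows by Picard iteration, with the memory term regarded as a source.
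\end{proof}

\subsection{A Diophantine function}

Fix rationals $a,b\in(0,1)$ with $a^2+b^2=1$ and $a>\lambda^{2-\beta_0}$, and a rational $\theta\in(0,\lambda^{-20}]$. Put $\vartheta=\pi e^{-\pi}\theta$, and fix an integer $K\geq1$ so large that
\begin{equation}\label{e:K}
  \lambda^{2-\beta_0}<(a^K\vartheta^2)^{\frac1{K+2}}<a .
\end{equation}

We write $\exp^{(i)}$ and $\log^{(i)}$ for iterates, and set $\tow(0)=1$, $\tow(t+1)=2^{\tow(t)}$. We identify machines with their codes in $\N$ and define
\[
  J_m=\{j\geq0:\ m\text{ signals at no step }t\text{ with }t\leq j\leq\tow(t)\}.
\]
Membership is checked by running $m$ for $j$ steps, so it is an elementary predicate of $(m,j)$ in the sense of Kalm\'ar.

We use the Davis--Putnam--Robinson--Matiyasevich theorem in its bounded form: \emph{every elementary predicate has a Diophantine representation in which, whenever a solution exists, there is one bounded by a fixed iterated exponential of the parameters.} Indeed, the theorem is provable in $I\Delta_0+\exp$ \cite{GaiDim82}, and Parikh's theorem then bounds the unknowns; see \cite{HajPud93}, and also \cite{AdlMan76}. By the four squares theorem we may let the unknowns range over $\Z$. We obtain an integer polynomial $D$, of degree $\delta\geq1$, and an integer $h\geq3$, both independent of $m$, with the following property. For $j_0\in\Z$ the equation
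\begin{equation}\label{e:dioph}
  D(m,j_0,j_1,\dots,j_l)=0
\end{equation}
has a solution $(j_1,\dots,j_l)\in\Z^l$ if and only if $j_0\in J_m$, and in that case it has one with $|j_i|\leq\exp^{(h-2)}(m+j_0)$.

We pass to real variables by the device of Richardson \cite{Ric68}. Let $k=l+h+2$, and write a point of $\R^{1+k}$ as $\tau=(\tau_0,\hat\tau)$, with $\hat\tau=(\varpi,x_0,\dots,x_l,\eta_1,\dots,\eta_h)$. Consider the polynomial $\tilde D(\varpi,x)=\varpi^\delta D(m,x/\varpi)$. Compute an integer $C_m\geq1$ such that $|\nabla\tilde D|\leq C_m(1+|x|^2)^{\delta/2}$ within distance $1$ of any point $(\varpi,x)$ with $|\varpi|\leq7$. Define
\begin{gather*}
  \Psi=1-(\varpi-6)^2-\tilde D^2-9C_m^2(1+|x|^2)^\delta\Bigl(1-\cos\varpi+\sum_{i=0}^l(1-\cos x_i)\Bigr),\\
  \Phi_h=x_0^2\Psi,\qquad\Phi_{i-1}=e^{\eta_i}(\Phi_i-\eta_i)\quad(i=h,\dots,1),\qquad\Phi=\Phi_0,\\
  G(\tau)=e^{K\tau_0}\bigl(\Phi(\hat\tau)-K\tau_0\bigr).
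\end{gather*}
Note that $G(0)=0$. We call a large integer $n$ \emph{open} if $\lceil\log^{(h)}n\rceil\in J_m$. If $m$ signals finitely often, all large $n$ are open.

\begin{lemma}\label{l:G}
\begin{enumerate}
\item If $m$ signals infinitely often, then $\max_{|\tau|\leq\lambda_n^2}G\leq n$ for infinitely many $n$.
\item For every large open $n$ there is $\omega^n\in2\pi\Z^k$ with $|\omega^n|\leq C\log n$ and $\Phi(\omega^n)\geq n^2$, such that
\[
  |\Phi|+|\nabla\Phi|\leq n^2(\log n)^C\quad\text{on}\quad
  \mathcal B_n=\{\hat\tau:|\tau_i|\leq|\omega_i^n|+2,\ 1\leq i\leq k\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\Psi(\varpi,x)>0$. Then $|\varpi-6|<1$, so the nearest point of $2\pi\Z^{l+2}$ has the form $2\pi(1,j)$. Since $1-\cos t\geq2t^2/\pi^2$ on $[-\pi,\pi]$, its distance from $(\varpi,x)$ is at most $C_m^{-1}(1+|x|^2)^{-\delta/2}\leq1$. Hence $(2\pi)^\delta|D(m,j)|\leq|\tilde D(\varpi,x)|+1<2$. Thus $D(m,j)=0$ and $j_0\in J_m$.

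Let $m$ signal at a large step $t$, and put $n=\lceil\exp^{(h+1)}((2\pi t+1)^2)\rceil$. Then $\lambda_n^2\leq\tow(t)$. If $|\tau|\leq\lambda_n^2$ and $\Psi>0$, the integer $j_0$ above is at most $\tow(t)$, so $j_0<t$ by the definition of $J_m$. Therefore $\Phi_h\leq(2\pi t+1)^2$ on the whole ball. Applying $h+1$ times the inequality $e^\eta(c-\eta)\leq e^c$, valid for all real $\eta$ and $c$, we obtain (1).

For (2), take $j_0=\lceil\log^{(h)}n\rceil$. For large $n$ we have $m+j_0\leq\log^{(h-1)}n$, so \eqref{e:dioph} has a solution with $|j_i|\leq\log n$. Define $\omega^n$ by $\varpi=2\pi$, $x=2\pi j$, and by taking for $\eta_i$ the least multiple of $2\pi$ not below $2\log^{(i)}n$. At this point $\Psi>0.9$, so $\Phi_h\geq(\log^{(h)}n)^2$. If $\Phi_i\geq(\log^{(i)}n)^2$, then $\Phi_i-\eta_i\geq1$, and so $\Phi_{i-1}\geq(\log^{(i-1)}n)^2$. Hence $\Phi(\omega^n)\geq n^2$. Finally, $\Phi$ and its derivatives are $e^{\eta_1}$ times polynomials in the coordinates, their sines and cosines, and $e^{\eta_2},\dots,e^{\eta_h}$. On $\mathcal B_n$ these quantities are $O(\log^2n)$, while $e^{\eta_1}\leq Cn^2$.
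\end{proof}

The function $G$ is a rational combination of elementary terms, each the product of a monomial, an exponential of an integer linear form, and at most one sine or cosine of a coordinate. Fix a finite list of distinct non--constant terms $\varphi_1,\dots,\varphi_J$ of this kind, independent of $m$, whose span contains $G$ and is closed under differentiation. We may assume that they depend on $\tau_0$ through a factor $e^{K\tau_0}$ or $\tau_0e^{K\tau_0}$. Put
\[
  U=\bigl(1,\varphi_1-\varphi_1(0),\dots,\varphi_J-\varphi_J(0)\bigr),\qquad o=U(0)=(1,0,\dots,0).
\]
There are rational matrices $A_0,\dots,A_k$ with zero first row, and a rational vector $\ell$ computable from $m$, such that
\[
  \partial_iU=A_iU,\qquad G=\ell\cdot U,\qquad\ell\cdot o=0 .
\]
Write $A(\tau)=\sum_i\tau_iA_i$. Then $e^{A(\tau)}U(\tilde\tau)=U(\tau+\tilde\tau)$. The components of $U$ are linearly independent, so its values span $\R^{1+J}$. It follows that the $A_i$ commute and that
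\begin{equation}\label{e:expA}
  \|e^{A(\tau)}\|\leq C(1+|\tau_0|)(1+e^{K\tau_0})e^{C|\hat\tau|}.
\end{equation}

\subsection{The interaction}

The state of a shell is $X=(r,f,w,p,v,u,g,z,s)$, where
\[
  r,f,g,z,s\in\R,\qquad w,p\in\C^k,\qquad v=(v_0,\dots,v_k)\in\R^{1+k},\qquad u\in\R^{1+J}.
\]
We identify $\C$ with $\R^2$ and write $u^\circ=o\cdot u$. The dimension $d$ does not depend on $m$. The components of $Q_m$ are given by the following table, in which $1\leq i\leq k$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
 & Q^-(X,X') & Q^+(X,X')\\ \hline
r & -\frac12z(ar'+bf'+bv_0') & \frac a2zr\\
f & 0 & \frac b2zr+|v'|^2\\
w_i & -\frac12z(aw_i'+bp_i')+\ii v_i'w_i & \frac a2zw_i+\ii v_i'w_i'\\
p_i & -\frac a2\ii zv_i' & \frac b2zw_i+\ii v_i'p_i'\\
v_0 & 0 & \frac b2zr-f'v_0'-(u'+g'\ell)\cdot A_0u'\\
v_i & 0 & \frac a2z\im p_i-f'v_i'-(u'+g'\ell)\cdot A_iu'\\
u & 0 & A(v')u'+s^2o\\
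g & -z^2 & \ell\cdot A(v')u'\\
z & gz+s^2-\theta ss'+(s')^2 & 0\\
s & -zs-(u')^\circ s & z(\theta s-s')
\end{array}
\]
Each term of $Q^-\cdot X+Q^+\cdot X'$ occurs twice with opposite signs, so \eqref{e:cancel} holds. Several of these terms are the pumps, amplifiers and rotors of \cite{Tao16}.

The modes have the following roles. The small mode $s$ seeds $z$ and $u'$. If $g>0$, then $z$ grows and makes a pulse of area $\pi$, which moves $r$ and $w$ to the next shell. During the pulse $v'$ is driven by $r$ and $p$ against the friction $f'$. Its time integral $\tau$ carries $u'$ to a multiple of $U(\tau)$, and $g'$ to the same multiple of $G(\tau)$. It also rotates the phases of $p'$, which determine $\tau$ at the next step.

We record two consequences of the table. First, since $\ell\cdot o=0$,
\begin{equation}\label{e:ug}
  \text{the non--linear term in the equation for }\ell\cdot u_n-g_n\text{ is }\kappa_nz_n^2 .
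\end{equation}
Second, let $E_n^2=\sum_{j\geq n}\|\bX_j\|^2$. Apart from $s^2(u')^\circ$, every term that survives in $Q^+\cdot X'$ contains $z$ and a primed factor. Hence smooth solutions satisfy
\begin{equation}\label{e:flux}
  \dot E_{n+1}\leq C\kappa_n\bigl(|z_n|(|X_n|+|X_{n+1}|)+s_n^2\bigr)\qquad\text{a.e.}
\end{equation}

Let $\mathcal C(\rho)$ be the closed convex cone generated by $\{U(\tau):|\tau|\leq\rho\}$. In the next lemma the function $v$ is arbitrary. This is what allows us to handle all initial conditions.

\begin{lemma}[Invariant cone]\label{l:cone}
Let $v$ and $\phi\geq0$ be continuous, and let
\[
  \dot u+\cD_nu=A(v)u+\phi\,o,\qquad u(0)=0 .
\]
Then $u(t)\in\mathcal C(\rho(t))$, where $\rho(t)=\int_0^t|v|$. Moreover
\[
  0\leq u^\circ(t)\leq\int_0^t\phi,\qquad\ell\cdot u(t)\leq u^\circ(t)\max_{|\tau|\leq\rho(t)}G(\tau).
\]
\end{lemma}
\begin{proof}
Since the $A_i$ commute,
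\[
  u(t)=\int_0^te^{-c_n(t-t')}e^{A(\int_{t'}^tv)}\Bigl(\phi(t')o+\int_0^{t'}M_n(t'-t'')u(t'')\,dt''\Bigr)dt' .
\]
We have $o\in\mathcal C(0)$, $M_n\geq0$ and $e^{A(\tau)}\mathcal C(\rho)\subset\mathcal C(\rho+|\tau|)$. Hence the Picard iterates starting from $0$ lie in $\mathcal C(\rho(t))$ at time $t$, and so does their limit. The inequalities $u^\circ\geq0$ and $\ell\cdot u\leq u^\circ\max G$ are linear and hold for the generators of the cone. The upper bound on $u^\circ$ follows from $\dot u^\circ+\cD_nu^\circ=\phi$ and Lemma~\ref{l:damping}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Regularity}\label{s:regular}

We first observe that a single quiet shell is enough to prevent blow--up.

\begin{lemma}\label{l:quiet}
There is $n_0$ with the following property. Let $\bX$ be a smooth solution on $[0,T)$, with $T<\infty$. Assume that for some $n\geq n_0$ we have $\lambda_n^4\|\bX_n\|\leq1$ on $[0,T)$, and $\lambda_j^4\|\bX_j(0)\|\leq1$ for all $j>n$. Then $\bX$ extends beyond $T$.
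\end{lemma}
\begin{proof}
As long as $\sup_{j\geq n}\lambda_j^4\|\bX_j\|\leq2$, Duhamel's formula gives $\lambda_j^4\|\bX_j\|\leq1+C\lambda_j^{\beta-6}\leq\frac32$ for $j>n$. By continuity the bound holds on $[0,T)$. Together with the energy inequality, it bounds $\|\bX\|_3$.
\end{proof}

\begin{proposition}\label{p:regular}
If $m$ signals infinitely often, then every smooth initial condition for \eqref{e:general}, with $Q=Q_m$, has a global smooth solution.
\end{proposition}
\begin{proof}
Suppose that the maximal time $T$ is finite. Constants may depend on the solution and on $T$, but not on $n$ or on $t<T$. Put $\delta_n=\|\bX_n(0)\|$.

We start by showing that the initial values of $u_n$ and $z_n$ are not amplified. The quantity $\kappa_n|X_n|$ is bounded on $[0,T/2]$. By the energy inequality and since $\beta\leq3$,
\begin{equation}\label{e:length}
  \kappa_n\int_0^T|X_n|\leq\lambda_n^{\beta-1}T^{1/2}\Bigl(\int_0^T\lambda_n^2|X_n|^2\Bigr)^{1/2}=o(\lambda_n^2)\qquad(n\to\infty).
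\end{equation}
Hence, for each $C_0$, the factor $\exp(C_0\kappa_n\int_0^t|X_n|-\lambda_n^2t)$ is bounded in $n$ and $t$. Regard the equations for the components $u$ and $z$ of $\bX_n$ as linear equations, with given coefficients $v_n$, $g_n$ and given sources
\[
  \kappa_{n-1}s_{n-1}^2o,\qquad\kappa_n(s_n^2-\theta s_ns_{n+1}+s_{n+1}^2)\geq0 .
\]
Let $\tilde u_n$ and $\tilde z_n$ be the amplitudes of their solutions with zero initial condition. The differences solve the homogeneous equations, so the energy estimate in $\cH$ gives
\[
  |u_n-\tilde u_n|+|z_n-\tilde z_n|\leq C\delta_n .
\]
By Lemmas~\ref{l:damping} and~\ref{l:cone}, $\tilde z_n\geq0$ and $\tilde u_n^\circ\geq0$. In particular $\kappa_nz_n\geq-C$ and $\kappa_nu_{n+1}^\circ\geq-C$.

Next we bound the seeds. Let $\mathbf s_n\in\cH$ be the component $s$ of $\bX_n$, let $\bar s_n=\theta^{-n}s_n$, and let $W=\sum_n\theta^{-2n}\|\mathbf s_n\|^2$, which is finite by smoothness. Then
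\[
  \tfrac12\dot W\leq-\sum_n\kappa_nz_n(\bar s_n^2-\bar s_n\bar s_{n+1}+\bar s_{n+1}^2)-\sum_n\kappa_nu_{n+1}^\circ\bar s_n^2\leq CW,
\]
and so $|s_n|\leq C\theta^n$.

Now let $n$ be one of the large indices given by Lemma~\ref{l:G}(1). By \eqref{e:length} we have $\kappa_{n-1}\int_0^T|v_n|\leq\lambda_n^2$. Lemma~\ref{l:cone} then gives $\ell\cdot\tilde u_n\leq Cn\kappa_n\theta^{2n}$. By \eqref{e:ug}, $g_n\leq\ell\cdot u_n+C\delta_n$. Therefore
\[
  \kappa_ng_n\leq Cn\kappa_n^2\theta^{2n}+C\kappa_n\delta_n\leq1 .
\]
Lemma~\ref{l:damping}, applied to $\tilde z_n$, yields $|z_n|\leq C(\kappa_n\theta^{2n}+\delta_n)$. By \eqref{e:flux} and $\theta\leq\lambda^{-20}$,
\[
  \sup_{t<T}E_{n+1}(t)\leq E_{n+1}(0)+C(\kappa_n^2\theta^{2n}+\kappa_n\delta_n)=o(\lambda_n^{-4}).
\]
Lemma~\ref{l:quiet} applies to the shell $n+1$ and contradicts the maximality of $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{Blow--up}\label{s:blowup}

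In this section $\beta\in[\beta_0,3]$, and we prove the following converse.

\begin{proposition}\label{p:blowup}
If $m$ signals finitely often, there are $N$ and $x\in\R^d$ such that the smooth solution of \eqref{e:general}, with $Q=Q_m$, $\bX_N(0)=x\psi$ and $\bX_n(0)=0$ for $n\neq N$, is not global.
\end{proposition}

We consider only global solutions with data of this form, where $N$ is large, $|x|\leq1$, $u_N(0)=0$, $z_N(0)=0$ and $s_N(0)\geq0$. They satisfy $|X_n|\leq1$. The shells below $N$ stay empty, because $Q^-(0,X')=0$. Lemma~\ref{l:damping} applies to every mode. Its part (2) gives the signs below, and then part (1) gives the maximum principle:
\begin{equation}\label{e:signs}
  z_n,\ u_n^\circ,\ s_n\geq0,\qquad s_{n+1}^*\leq\theta s_n^*\qquad(n\geq N).
\end{equation}

\subsection{One step of the cascade}

The expected sizes of $r_n$, $s_n$ and $g_n$ are, respectively,
\[
  R_n=a^n,\qquad S_n=\vartheta^n,\qquad\Gamma_n=(n^3R_n^KS_n^2)^{\frac1{K+2}} .
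\]
Put $\Lambda_n=\log(R_n/\Gamma_n)$. By \eqref{e:K}, $\Lambda_n$ is comparable to $n$, and $\kappa_n\Gamma_n/\lambda_n^2$ grows exponentially.

\begin{definition}
Let $n\geq N$ be open. The shell $n$ is \emph{ready} at time $t_n$, with \emph{label} $\xi=(\xi_0,\dots,\xi_k)\in[-1,1]^{1+k}$, if $I_n=[t_n,t_n+n^2/(\kappa_n\Gamma_n)]\subset[0,1]$ and the following conditions hold, with $1\leq i\leq k$.
\begin{itemize}
\item[(H1)] At time $t_n$ the logarithms of $r_n/R_n$, $|w_{n,i}|/R_n$ and $s_n/S_n$ are at most $1-\frac1n$ in absolute value, $|\arg w_{n,i}|\leq n^{-1/2}$, and $f_n\geq R_n/n$.
\item[(H2)] At time $t_n$ we have $g_n>0$ and
\[
  \Bigl|\log\frac{g_n}{\Gamma_n}-(-1)^n\xi_0\sqrt{\log n}\Bigr|\leq(\log n)^{1/4},\qquad
  \Lambda_n\frac{a\im p_{n,i}}{b\,r_n}=\omega_i^n+\xi_i .
\]
\item[(H3)] We have $\kappa_n\int_0^{t_n}s_n^2\leq n^{3/4}S_n^2/\Gamma_n$, and on $[0,t_n]$
\[
  |X_n|\leq nR_n,\quad|u_n|+|v_n|+|g_n|\leq e^{n^{1/4}}\Gamma_n,\quad s_n\leq nS_n,\quad z_n\leq\lambda^{4n}S_n^2 .
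\]
\item[(H4)] On $I_n$ we have $|X_{n-1}|\leq n^2R_n$, $s_{n-1}\leq nS_n$ and $z_{n-1}\leq e^{-n^{1/3}}\Gamma_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:step}
There is $N_0$ with the following property. Let $n\geq N\geq N_0$, let $n$ and $n+1$ be open, and let the shell $n$ be ready at time $t_n$ with label $\xi$. Then there are $t_{n+1}>t_n$ and $\xi^+\in\R^{1+k}$, depending continuously on $t_n$ and on the initial condition, such that
\begin{enumerate}
\item for $0\leq i\leq k$, if $|\xi_i|=1$ then $\xi_i\xi_i^+>1$;
\item if $\xi^+\in[-1,1]^{1+k}$, the shell $n+1$ is ready at time $t_{n+1}$ with label $\xi^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants $c,C>0$ depend only on the equations, and $\asymp$ means comparable up to such constants. We denote by $\eps$ any positive bound which depends only on $n$ and the equations and is $O(n^{-j})$ for every $j$. It may change from line to line.

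Let $\gamma=g_n(t_n)$. By (H2) we have $\gamma=n^{o(1)}\Gamma_n$, so $\lambda^{-n}\leq\gamma\leq1$. We use the time $\sigma=\kappa_n\gamma(t-t_n)$. Letters without a shell index denote modes divided by $\gamma$: unprimed for the shell $n$, primed for the shell $n+1$. Letters with a shell index keep the original units. In the new units interaction $n$ has coefficient $1$, interactions $n\pm1$ have coefficients $\lambda^{\pm\beta}$, and $I_n$ becomes $[0,\bar\sigma]$ with $\bar\sigma=n^{2+o(1)}$. The dissipative term in the equation of a mode $y$ of these two shells is $O(e^{-cn}y^*)$, where the maximum $y^*$ includes the times $t\leq t_n$. With $\sR=R_n/\gamma$ and $\sS=S_n/\gamma$ we have
\begin{equation}\label{e:sizes}
\begin{gathered}
  e^{cn}\leq\sR\leq\lambda^n,\qquad e^{-Cn}\leq\sS\leq\lambda^{-19n},\qquad\log\sR=\Lambda_n+O(\sqrt{\log n}),\\
  n^3\sR^K\sS^2=(\Gamma_n/\gamma)^{K+2}=n^{o(1)} .
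\end{gathered}
\end{equation}

\smallskip
\emph{Step 1: the higher shells before $t_n$.}
By (H3) and \eqref{e:flux},
\begin{equation}\label{e:past}
  z_n,\ E_{n+1}\leq\lambda^{8n}S_n^2\leq\gamma\sS^{3/2}\qquad\text{on }[0,t_n].
\end{equation}
In particular $\kappa_{n+1}\int_0^{t_n}|g_{n+1}|\leq1$ and $\kappa_{n+1}\int_0^{t_n}s_{n+1}^2\leq S_n^2$. The non--linear term in the equation for $u_{n+1}-u_{n+1}^\circ o$ is $O(\kappa_nE_{n+1}^2)$. So Lemma~\ref{l:damping} and (H3) give
\begin{equation}\label{e:upast}
  u'=(u')^\circ o+O(\sS^3),\qquad0\leq(u')^\circ\leq n\sS^2\qquad\text{for }\sigma\leq0 .
\end{equation}

\smallskip
\emph{Step 2: interaction $n-1$ is negligible on $[0,\bar\sigma]$.}
By (H3), Lemma~\ref{l:damping} and \eqref{e:past}, $E_n(t_n)\leq CnR_n$. By (H4) and \eqref{e:flux},
\begin{equation}\label{e:En}
  E_n\leq CnR_n\qquad\text{on }I_n .
\end{equation}
It follows that $\dot f\geq-\eps\sR$, so that $f\geq\sR/(2n)$. By Lemma~\ref{l:damping} and \eqref{e:signs}, both $s$ and $s'$ are at most $2n\sS$, and $(u')^\circ\leq\eps$. Put
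\[
  \Theta(\sigma)=\int_0^\sigma z .
\]
Then $\dot s=-zs+O(\eps\sS)$, and so
\begin{equation}\label{e:s}
  s=s(0)e^{-\Theta}+O(\eps\sS).
\end{equation}
As long as $|u|+|v|+|g|+z\leq ne^{n^{1/4}}$, we have
\[
  \frac{d|v|}{d\sigma}\leq-\frac{c\sR}n|v|+n^3e^{-n^{1/3}}\sR .
\]
Thus $|v|\leq|v(0)|+1$ and $\int|v|\leq n^7e^{-n^{1/3}}$, so that $\int|v||u|\leq\eps$. Hence $u=u(0)+O(\eps)$. Moreover $\zeta=g+\ii z$ solves $\dot\zeta=\ii z\zeta$ up to an error whose $L^1$ norm is at most $\eps$. Since $\zeta(0)=1+O(\eps)$,
\begin{equation}\label{e:pendulum}
  g=\cos\Theta+O(\eps),\qquad\dot\Theta=z=\sin\Theta+O(\eps).
\end{equation}
These estimates improve the assumed bound, so they hold on $[0,\bar\sigma]$. With (H4) and \eqref{e:En}, they show that interaction $n-1$ and the dissipation contribute $O(\eps\sR)$ in $L^1(0,\bar\sigma)$ to the equations for $r$, $w$ and $p$.

\smallskip
\emph{Step 3: the pulse.}
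The function $\Theta$ is non--decreasing, and $\Theta\leq\pi+\eps$ by \eqref{e:pendulum}. Lemma~\ref{l:damping} gives $z\leq2\Theta+2\sS^{3/2}$, hence $\Theta\leq\sS^{3/2}e^{2\sigma}$. With $Y=\sR\Theta$ we get
\begin{equation}\label{e:Yup}
  \dot Y\leq2Y+\eps,\qquad Y\leq1\quad\text{for }\sigma\leq n\log\lambda .
\end{equation}
While $\Theta\leq1$ we have $\dot z\geq\frac12z+\frac12s^2$, because $\cos1>\frac12$ and the memory term is non--negative. So $\Theta(1)\geq c\sS^2$ and $\dot\Theta\geq\frac12\Theta$. Therefore $\Theta$ crosses the value $1$ transversally, at a time $\sigma_*\in[n\log\lambda,Cn]$. By \eqref{e:pendulum}, $g\leq-\frac12$ on $[\sigma_*+C,\bar\sigma]$, and there $\dot z\leq-\frac12z+Ce^{-cn}$.

We define $t_{n+1}$ as the time corresponding to $\sigma_1=\sigma_*+\sqrt n$. It has the required continuity, by transversality. We have
\begin{equation}\label{e:wake}
  z\leq Ce^{-\sqrt n/2}\quad\text{on }[\sigma_1,\bar\sigma],\qquad\Theta(\sigma_1)=\pi+O(\eps).
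\end{equation}
Since $\dot Y\geq\frac12Y$ on $[0,\sigma_*]$, we also have
\begin{equation}\label{e:integrals}
  \int_0^{\sigma_1}\Theta\leq C\sqrt n,\qquad\int_0^{\sigma_1}\frac{\min(1,Y)}{1+Y}\leq C .
\end{equation}

\smallskip
\emph{Step 4: transport.}
In Steps 4--6 we work on the largest interval $[0,\sigma_2]\subset[0,\sigma_1]$ on which
\begin{equation}\label{e:boot}
  |v'|\leq n,\qquad|u'|+|g'|\leq e^{\sqrt n}\,\frac{1+Y}{\sR},\qquad\int_0^\sigma|g'|\leq n^{3/4}.
\end{equation}
By \eqref{e:past} these inequalities are strict at $\sigma=0$. We shall improve all three, which proves that $\sigma_2=\sigma_1$.

By Lemma~\ref{l:damping}, Step 1, \eqref{e:signs} and \eqref{e:boot}, from $t=0$ until $\sigma=\sigma_2$ we have
\begin{equation}\label{e:znext}
  z_{n+1}\leq Ce^{Cn^{3/4}}\kappa_{n+1}n^2S_n^2\leq\lambda^{4(n+1)}S_{n+1}^2 .
\end{equation}
As in \eqref{e:past}, it follows that $z_{n+1},E_{n+2}\leq\gamma\sS^{3/2}$. By \eqref{e:En}, interaction $n+1$ then contributes at most $Cn\sR\sS^{3/2}\leq\eps\sS$ to the equations for $r'$, $w'$, $p'$, $s'$. It does not appear in those for $f'$, $v'$, $u'$. By \eqref{e:ug} and \eqref{e:znext},
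\begin{equation}\label{e:gu}
  g'=\ell\cdot u'+O(\sS^3).
\end{equation}

Let $\tau(\sigma)=\int_0^\sigma v'$. Up to errors $O(\eps\sR)$ in $L^1$, the triples $(r,r',f')$ and $(w_i,w_i',p_i')$ solve skew--symmetric linear systems which can be integrated explicitly. The equation for $s'$ is integrated using \eqref{e:s}. With $V=(\cos\frac\Theta2,a\sin\frac\Theta2,b\sin\frac\Theta2)$ we find
\begin{equation}\label{e:cargo}
\begin{aligned}
  (r,r',f')&=r(0)V+O(\eps\sR), & p&=p(0)+O(\eps\sR),\\
  (w_i,w_i',p_i')&=w_i(0)e^{\ii\tau_i}V+O(\eps\sR),\quad & s'&=\theta s(0)\Theta e^{-\Theta}+O(\eps\sS).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 5: the path $\tau$.}
We claim that
\begin{equation}\label{e:tau}
  \tau_0=\log(1+Y)+O(1),\qquad
  \tau_i=(\omega_i^n+\xi_i)\frac{\log(1+Y)}{\Lambda_n}+O(n^{-1/3})\quad(i\geq1).
\end{equation}
Let $P(\sigma)=\int_0^\sigma|v'|^2$. By \eqref{e:cargo}, $\int_0^\sigma\frac b2zr=br(0)\sin\frac\Theta2+O(\eps Y)\asymp Y$. The equation for $f'$ and Lemma~\ref{l:damping} give first the upper and then the lower bound in
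\[
  c(Y+P)-\eps\leq f'\leq C(Y+P)+\eps .
\]
By \eqref{e:boot}, the terms containing $u'$ and the dissipation in the equations for $v'$ are $O(\eps(1+Y))$. Since $|r|+|\im p|\leq C\sR$,
\[
  \frac{d|v'|}{d\sigma}\leq-cY|v'|+C\dot Y+\eps(1+Y).
\]
Direct integration gives $|v'|\leq CY+\eps$, while $\dot Y\leq2Y+\eps$ gives $|v'|\leq C$. Thus
\[
  |v'|\leq C\min(1,Y)+\eps,
\]
which improves the first bound in \eqref{e:boot}. By \eqref{e:integrals} and the monotonicity of $Y$ we have $P\leq C(1+Y)$. Hence $1+f'\asymp1+Y$ and $|\dot f'|\leq C(1+Y)$.

The term $\frac b2zr$ cancels in $\dot f'-\dot v_0'=f'v_0'+|v'|^2+O(\eps(1+Y))$. Therefore
\[
  \frac d{d\sigma}\Bigl(\log(1+f')-\frac{v_0'}{1+f'}\Bigr)=v_0'+O\Bigl(\frac{|v'|}{1+Y}+\eps\Bigr),
\]
and \eqref{e:integrals} gives the formula for $\tau_0$.

For $i\geq1$ let $q_i=(\omega_i^n+\xi_i)/\Lambda_n=O(\log n/n)$ and $y_i=v_i'-q_iv_0'$. By (H2) and \eqref{e:cargo},
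\[
  a\im p_i-q_ibr=q_ibr(0)\bigl(1-\cos\tfrac\Theta2\bigr)+O(\eps\sR).
\]
Hence $\dot y_i=-f'y_i+O(|q_i|\Theta Y+\eps(1+Y))$. As $\Theta$ is non--decreasing, this implies $|y_i|\leq C|q_i|\Theta+\eps$. By \eqref{e:integrals}, $\tau_i=q_i\tau_0+O(n^{-1/3})$, and \eqref{e:tau} is proved.

\smallskip
\emph{Step 6: the modes $u'$ and $g'$.}
For $0\leq\varsigma\leq\sigma$ write $\Delta=\tau(\sigma)-\tau(\varsigma)$. By \eqref{e:tau}, \eqref{e:sizes} and \eqref{e:expA},
\[
  \hat\Delta\in\mathcal B_n,\qquad-C\leq\Delta_0\leq Cn,\qquad
  e^{\Delta_0}\asymp\frac{1+Y(\sigma)}{1+Y(\varsigma)},\qquad\|e^{A(\Delta)}\|\leq n^Ce^{K\Delta_0}.
\]
Let $\mu$ be the measure $s^2\,d\varsigma$ on $[0,\sigma_2]$ plus an atom of mass $(u')^\circ(0)$ at $0$. Its total mass is at most $Cn\sS^2$. Let $Z$ be the supremum of $|u'|(1+Y)^{-K}$ for $\sigma\leq\sigma_2$, with $Y=0$ for $\sigma<0$. Duhamel's formula, with the dissipation as a source, and \eqref{e:upast} give
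\[
  u'(\sigma)=\int_{[0,\sigma]}U(\Delta)\,d\mu(\varsigma)+O\bigl(n^C(\sS^3+e^{-cn}Z)(1+Y)^K\bigr).
\]
Hence $Z\leq n^C\sS^2+\frac12Z$. By \eqref{e:sizes} we obtain $|u'|\leq n^C(1+Y)/\sR$, and by \eqref{e:gu}
\begin{equation}\label{e:gnext}
  g'(\sigma)=\int_{[0,\sigma]}G(\Delta)\,d\mu(\varsigma)+O\bigl(\eps\sS^2(1+Y)^K\bigr).
\end{equation}
Lemma~\ref{l:G} gives
\begin{equation}\label{e:Gup}
  |G(\Delta)|\leq n^2(\log n)^Ce^{K\Delta_0}.
\end{equation}
So $|g'|\leq(\log n)^Cn^3\sS^2(1+Y)^K\leq n^{o(1)}(1+Y)/\sR$, and $\int|g'|\leq n^{1/2+o(1)}$ by \eqref{e:integrals}. All the bounds in \eqref{e:boot} are now improved, so $\sigma_2=\sigma_1$.

\smallskip
\emph{Step 7: the new label.}
From now on $\sigma=\sigma_1$. Put $\cM=\int e^{K\Delta_0}\,d\mu$. Then
\[
  \cM\asymp n\sS^2\sR^K,
\]
where the lower bound comes from the times $\varsigma\leq n\log\lambda$, by \eqref{e:s} and \eqref{e:Yup}. Define $\xi^+$ by
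\[
  \log\frac{n^2\gamma\cM}{\Gamma_{n+1}}=(-1)^{n+1}\xi_0^+\sqrt{\log(n+1)},\qquad
  \xi_i^+=\Lambda_{n+1}\frac{a\im p_i'}{b\,r'}-\omega_i^{n+1}\quad(i\geq1).
\]
These quantities depend continuously on $t_n$ and on the initial condition. By \eqref{e:sizes}, the logarithm on the left equals $-(K+1)\log(\gamma/\Gamma_n)+O(1)$. So (H2) gives
\[
  \xi_0^+=(K+1)\xi_0+o(1).
\]
For $i\geq1$, \eqref{e:tau} gives $\tau_i(\sigma_1)=\omega_i^n+\xi_i+O(n^{-1/3})$. Recall that $\omega_i^n\in2\pi\Z$. By (H1) and \eqref{e:cargo},
\begin{equation}\label{e:phase}
  \arg w_i'=\xi_i+O(n^{-1/3}),\qquad
  \xi_i^+=\Lambda_{n+1}\frac{|w_i(0)|}{r(0)}\sin(\arg w_i')+O(\log n).
\end{equation}
The coefficient of the sine is comparable to $n$. This proves (1).

\smallskip
\emph{Step 8: the next shell is ready.}
Assume $\xi^+\in[-1,1]^{1+k}$. For $i\geq1$, \eqref{e:phase} forces $\arg w_i'=O(\log n/n)$, and hence $\xi_i=O(n^{-1/3})$. If $Y(\varsigma)\leq n$, then $\hat\Delta=\omega^n+O(n^{-1/3})$ by \eqref{e:tau}, and Lemma~\ref{l:G} gives
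\[
  G(\Delta)\geq\bigl(n^2-n^{5/3}(\log n)^C-Cn\bigr)e^{K\Delta_0}\geq\tfrac12n^2e^{K\Delta_0}.
\]
The times with $Y(\varsigma)>n$ contribute at most $C\cM/n$ to $\cM$. By \eqref{e:gnext} and \eqref{e:Gup},
\[
  \tfrac14n^2\cM\leq g'(\sigma_1)\leq(\log n)^Cn^2\cM .
\]
This proves (H2) for $n+1$.

By \eqref{e:wake} and \eqref{e:cargo}, the ratios $r'/r(0)$, $|w_i'|/|w_i(0)|$ and $s'/s(0)$ equal $a$, $a$ and $\vartheta$ up to $O(\eps)$, and $f'\geq c\sR$. Since $\eps=o(\frac1n-\frac1{n+1})$, this and the bound on $\arg w_i'$ give (H1).

On $[0,\sigma_1]$ we have found $|X'|\leq C\sR$, $|u'|+|v'|+|g'|\leq n^C$ and $s'\leq C\sS$. By \eqref{e:cargo} and \eqref{e:integrals},
\[
  \kappa_{n+1}\int_{t_n}^{t_{n+1}}s_{n+1}^2\,dt=\lambda^\beta\gamma\int_0^{\sigma_1}(s')^2\,d\sigma\leq C\sqrt n\,S_n^2/\gamma .
\]
Together with Step 1 and \eqref{e:znext}, these bounds give (H3).

Finally, $t_{n+1}-t_n=o(|I_n|)$, and $|I_{n+1}|\leq\lambda^{-2}|I_n|$ by \eqref{e:K}. So $I_{n+1}\subset I_n$, and (H4) follows from \eqref{e:En}, \eqref{e:s} and \eqref{e:wake}.
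\end{proof}

\subsection{The choice of the initial condition}

It remains to keep all the labels in the cube. We use a degree argument of the kind familiar from covering relations \cite{ZglGid04}.

\begin{proof}[Proof of Proposition~\ref{p:blowup}]
Assume the contrary. Take $N\geq N_0$ large, so that in particular all $n\geq N$ are open. For $\xi\in[-1,1]^{1+k}$ consider the initial condition
\begin{gather*}
  r_N=f_N=w_{N,i}=R_N,\qquad s_N=S_N,\\
  g_N=\Gamma_Ne^{(-1)^N\xi_0\sqrt{\log N}},\qquad
  p_{N,i}=\ii\,\frac{bR_N(\omega_i^N+\xi_i)}{a\Lambda_N},
\end{gather*}
with all other modes equal to zero. Its norm is at most $1$, and the shell $N$ is ready at $t_N=0$ with label $\xi^N=\xi$. Let $\Omega_N=(-1,1)^{1+k}$.

We construct open sets $\Omega_N\supset\Omega_{N+1}\supset\cdots$ and continuous functions $t_n$, $\xi^n$ on $\overline\Omega_n$ such that
\begin{itemize}
\item for parameters in $\overline\Omega_n$, the shell $n$ is ready at $t_n$ with label $\xi^n$;
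\item $|\xi^n|_\infty=1$ on $\partial\Omega_n$, and the Brouwer degree $\deg(\xi^n,\Omega_n,0)$ is $1$.
\end{itemize}
Given these objects for $n$, Lemma~\ref{l:step} defines $t_{n+1}$ and $\xi^{n+1}=(\xi^n)^+$ on $\overline\Omega_n$. By part (1) of the lemma, on $\partial\Omega_n$ we have $|\xi^{n+1}|_\infty>1$, and the segment from $\xi^n$ to $\xi^{n+1}$ avoids $0$. So $\deg(\xi^{n+1},\Omega_n,0)=1$. Let $\Omega_{n+1}=\{\xi\in\Omega_n:|\xi^{n+1}|_\infty<1\}$. Its closure lies in $\Omega_n$, and $|\xi^{n+1}|_\infty=1$ on its boundary. By excision the degree on $\Omega_{n+1}$ is again $1$. Part (2) of the lemma completes the induction.

The compact sets $\overline\Omega_n$ are nested and non--empty, so they have a common point. The corresponding solution satisfies $r_n(t_n)\geq a^n/3$, with $t_n\leq1$, for all $n\geq N$. Since $a>\lambda^{-1}$, the norm $\|\bX\|_1$ is unbounded on $[0,1]$. This is a contradiction.
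\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability}\label{s:main}

\subsection{Proof of Theorem~\ref{t:dyadic}}

The two alternatives are Propositions~\ref{p:regular} and~\ref{p:blowup} with $\cH=\R$. Taking $\beta_0=\beta$, they show that regularity is $\Pi^0_2$--hard. It remains to prove that it is a $\Pi^0_2$ property of an arbitrary interaction $Q$, when $\lambda$ and $\beta$ are rational. We combine compactness, as in \cite{Tao07}, with an a posteriori test, as in \cite{CheConRobTit07}.

Let $X^{(N)}$ be the Galerkin approximation, obtained by keeping the first $N$ shells and setting $X_{N+1}=0$. It is global by \eqref{e:cancel}. Let $1\leq R\leq M$ and $\|X(0)\|_4\leq R$, and suppose that one of $X$, $X^{(N)}$ is bounded by $M$ in $\|\cdot\|_4$ on $[0,R]$. By \eqref{e:tame}, the truncation errors in the datum and in the non--linearity are at most $R\lambda^{-N}$ and $CM^2\lambda^{-N}$ in $\|\cdot\|_3$. By Gronwall's lemma there is an integer $C_Q$, computable from $Q$, such that if $\lambda^N>2^{C_QMR}$, then both solutions exist on $[0,R]$ and satisfy there
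\begin{equation}\label{e:galerkin}
  \|X-X^{(N)}\|_3\leq\lambda^{-N}2^{C_QMR}.
\end{equation}

We claim that the model is regular if and only if for every integer $R\geq1$ there are integers $M\geq R$ and $N$ such that
\begin{equation}\label{e:test}
  \lambda^N>2^{C_QMR},\qquad
  \max\bigl\{\|X^{(N)}(t)\|_4:\ t\leq R,\ \|X^{(N)}(0)\|_4\leq R\bigr\}<M .
\end{equation}
The condition is sufficient by what we have just seen. Conversely, let the model be regular. Since solutions become smooth at once, every datum with $\|X(0)\|_4\leq R$ has a global solution. These data form a compact set for $\|\cdot\|_3$. So their solutions are uniformly bounded on $[0,R]$ in $\|\cdot\|_3$, and then in $\|\cdot\|_4$ by \eqref{e:tame}. By \eqref{e:galerkin} and again \eqref{e:tame}, the same holds for their Galerkin approximations, uniformly for large $N$. This gives \eqref{e:test}.

The maximum in \eqref{e:test} concerns a finite dimensional polynomial system with computable coefficients and an explicit energy bound. It can therefore be computed to any accuracy. Hence the strict inequalities \eqref{e:test}, when true, can be verified in finitely many steps. This shows that regularity is a $\Pi^0_2$ property. \qed

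\begin{remark}\label{r:growth}
Fix rational $\lambda>1$ and $\beta\in(2,3]$, and a computable function $\varphi:\N\to\N$. There is a regular model such that, for infinitely many $R$, some smooth solution has $\|X(0)\|_4\leq R$ and $\max_{t\leq1}\|X(t)\|_4>\varphi(R)$.

Indeed, consider a machine which keeps an upper bound $t$ for the time of its last signal, and repeats the following cycle. It computes integers $N\geq\exp^{(h)}(\tow(t)+1)$, $R\geq(1+\lambda^N)^4$ and $N'\geq N$ with $\lambda^{3N'}>3\varphi(R)$. It then waits for $N'$ steps and signals. Its model is regular by Proposition~\ref{p:regular}. All $n\in[N,N']$ are open, so in every late cycle the induction in the proof of Proposition~\ref{p:blowup} runs from $N$ to $N'$. Any point of $\Omega_{N'}$ gives the required solution.
\end{remark}

\subsection{Proof of Theorem~\ref{t:averaged}}

We use the following result of Tao \cite[Definition~3.1 and Theorem~3.2]{Tao16}. Let $\epsilon_0>0$ be a sufficiently small absolute constant, and let $\lambda=1+\epsilon_0$. For a vector field $\phi$ write $\phi_n(x)=\lambda^{3n/2}\phi(\lambda^nx)$. Consider the operators $\mathcal T$ given by
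\[
  \langle\mathcal T(\su^1,\su^2),\su^3\rangle
  =\sum_{n\in\Z}\lambda^{5n/2}\langle\su^1,\phi^1_n\rangle\langle\su^2,\phi^2_n\rangle\langle\su^3,\phi^3_n\rangle,
\]
where $\phi^1,\phi^2,\phi^3$ are real divergence free Schwartz fields with Fourier support in the annulus of radii $1-2\epsilon_0$ and $1+2\epsilon_0$. Then every finite linear combination of such operators is an averaged Euler operator.

Construct $Q_m$ for this $\lambda$ and $\beta_0=\beta=\frac52$. Choose a ball $\mathcal O$ inside the open annulus of radii $1$ and $1+\epsilon_0/2$, so small that $d$ rotated copies of $\mathcal O\cup(-\mathcal O)$ are pairwise disjoint. Let $\cH$ be the space of real divergence free $L^2$ fields with Fourier support in $\mathcal O\cup(-\mathcal O)$. Let $L=-\Delta$ on $\cH$, and let $\psi\in\cH$ be a Schwartz field of norm one. The $d$ rotations and the dilations by $\lambda^n$ map $\cH$ isometrically onto mutually orthogonal subspaces $\cH_{i,n}$ of $L^2$, with $1\leq i\leq d$ and $n\in\Z$. On $\cH_{i,n}$ the operator $-\Delta$ corresponds to $\lambda_n^2L$. Let $\psi_{i,n}\in\cH_{i,n}$ be the image of $\psi$.

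For an interaction $Q$ on $\R^d$, let $\tilde B_Q$ be the symmetric bilinear operator with
\[
  \tilde B_Q(\su,\su)=\sum_{n\in\Z}\sum_{i=1}^dF_{n,i}(X)\psi_{i,n},\qquad X_{n,i}=\langle\su,\psi_{i,n}\rangle .
\]
It is a finite combination of operators $\mathcal T$ with profiles among the $\psi_{i,0}$ and $\psi_{i,1}$, so it is an averaged Euler operator. By \eqref{e:cancel}, $\langle\tilde B_Q(\su,\su),\su\rangle=0$. The map $Q\mapsto\tilde B_Q$ is linear, and the interactions on $\R^d$ form a finite dimensional rational vector space. A basis of this space gives the operators in the statement, and we set $\tilde B_m=\tilde B_{Q_m}$.

For this operator, equation \eqref{e:averaged} splits into two parts. The component of $\su$ orthogonal to all the $\cH_{i,n}$ solves the heat equation. The other component solves \eqref{e:general} with $n\in\Z$, and its $H^\alpha$ norm is equivalent to $\|\bX\|_\alpha$. If $m$ signals infinitely often, Proposition~\ref{p:regular} gives a global mild solution for every divergence free Schwartz datum. Otherwise, the datum of Proposition~\ref{p:blowup} is a finite combination of the Schwartz fields $\psi_{i,N}$, and by uniqueness it has no global mild solution in $H^{10}$. \qed

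%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
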